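\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\text{\rm red}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\len}{length}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths without cancellation]{The Structure Theorem for Sets of Lengths without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Structure Theorem for Sets of Lengths says that the sets of lengths of a monoid are almost arithmetical multiprogressions with a common bound. It is known for large classes of cancellative monoids. We prove it for all finitely generated commutative unit-cancellative monoids, and for the monoid of nonzero ideals of every domain whose ideals are generated by $n$ elements. In the second case the bound depends on $n$ only. In particular, one bound serves for the ideals of all orders in all number fields of a given degree.
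\end{abstract}

\maketitle

\section{Introduction}\label{1}

Sets of lengths are among the oldest invariants of factorization theory, and the basic result describing them is the Structure Theorem for Sets of Lengths (see \cite[Chapter 4]{GHK}). In this paper we establish the theorem for two classes of monoids which need not be cancellative: finitely generated monoids and monoids of ideals. We begin with its statement and then turn to the two classes.

Let $H$ be an atomic monoid. For $a\in H$, the set of lengths $\mathsf L(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms. If $|\mathsf L(a)|\ge 2$, then $|\mathsf L(a^k)|>k$ for all $k\in\N$, so that sets of lengths become arbitrarily large. The Structure Theorem holds for $H$ if there is a constant $M$ such that every set of lengths is an almost arithmetical multiprogression (AAMP) with difference at most $M$ and bound $M$. Roughly speaking, every $\mathsf L(a)$ then arises from a periodic set by cutting out a segment and deleting some elements close to its two ends. The theorem goes back to Geroldinger's work on rings of integers \cite{Ge88}. It holds for cancellative finitely generated monoids and for C-monoids \cite{GHK}, and for cancellative tame monoids \cite{GK10}. By a result of Schmid \cite{Sc09}, the description is best possible.

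The monoid of nonzero ideals of a non-maximal order is not cancellative. Such examples led Fan, Geroldinger, Kainrath, and Tringali \cite{FGKT} to extend factorization theory to unit-cancellative monoids. They proved that, in the finitely generated case, the set of distances is finite and the \emph{unions} of sets of lengths are almost arithmetical progressions. Geroldinger and Reinhart \cite{GR19} proved that the successive distance and the monotone catenary degree are finite too. The structure of the individual sets of lengths has, as far as we know, remained open. In the survey \cite[Theorem 3.1]{GZ20}, the results on distances and unions are stated for all finitely generated monoids, but the Structure Theorem only for the cancellative ones. Problem A of that survey asks which objects in a given class share these finiteness properties.

The situation for ideals is similar. The Structure Theorem is known for the \emph{invertible} ideals of an order, with a bound depending on the order (\cite[Section 7]{GZ20}). The monoid of all nonzero ideals is in general not finitely generated, not even up to a free abelian factor. Its distances, catenary degrees, and unions were determined for quadratic orders in \cite{BGR20}. We refer to \cite{BGR21} for stable orders, and to \cite{GK22} for the quite different behaviour of polynomial rings in several variables.

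In Section \ref{3} we prove the Structure Theorem for every monoid that is finitely generated up to units (Theorem \ref{3.3}). The result holds, more generally, for any congruence on a finitely generated free abelian monoid and any integer-valued length function. One feature of the cancellative theorem does not survive: the differences of the multiprogressions cannot always be taken from the set of distances (Example \ref{3.4}).

Sections \ref{4} and \ref{5} are devoted to ideals. Our main result (Theorem \ref{5.5} and Corollary \ref{5.6}) contains the following statement.
\begin{itemize}
\item[] For every $n\in\N$ there is an $M\in\N$ with the following property. If $R$ is a domain all of whose ideals are generated by $n$ elements, then the set of lengths of every nonzero ideal of $R$ is an AAMP with difference at most $M$ and bound $M$.
\end{itemize}
Nothing is assumed about the residue fields, the integral closure, or the number of singular primes. The statement covers all orders of degree $n$, whatever their conductor, and all semilocal one-dimensional Noetherian domains. We are not aware of an earlier bound of this kind even for invertible ideals. Theorem \ref{5.5} is formulated for ideal systems, so that it also applies to divisorial ideals in higher dimension. Its proof rests on a dichotomy for local domains (Proposition \ref{4.5}): either a fixed power of a suitable atom has two consecutive lengths, or the domain has bounded colength in a discrete valuation domain. This step uses an ultraproduct, and therefore we obtain no explicit value for $M$.

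\section{Background on the arithmetic of monoids}\label{2}

Let $\N$ be the set of positive integers and $\N_0=\N\cup\{0\}$. For $a,b\in\Z\cup\{\pm\infty\}$, the interval $[a,b]$ consists of the integers between $a$ and $b$. The \emph{distances} of a set $L\subset\Z$ are the differences of neighbouring elements of $L$, and $\Delta(L)\subset\N$ is the set of these distances. All rings and semigroups are commutative with identity.

\smallskip
\noindent{\bf Monoids and factorizations.} By a \emph{monoid} we mean a semigroup $H$ which is unit-cancellative, that is, $a=au$ holds only if $u$ lies in the unit group $H^\times$. We put $H_\red=H/H^\times$. An \emph{atom} is a non-unit which is not a product of two non-units. For a non-unit $a$, $\mathsf L(a)=\mathsf L_H(a)$ is the set of all $k\in\N$ such that $a$ is a product of $k$ atoms, and $\mathsf L(a)=\{0\}$ if $a$ is a unit. We have $\mathsf L(a)+\mathsf L(b)\subset\mathsf L(ab)$. If all sets of lengths are finite and nonempty, then $H$ is a \emph{BF-monoid}. The union of all $\Delta(\mathsf L(a))$ is denoted by $\Delta(H)$. Sets of lengths of elements of a ring refer to its monoid of regular elements.

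We will need two classical facts on a finitely generated free abelian monoid $F$. By \emph{Dickson's Lemma} (\cite[Theorem 1.5.3]{GHK}), every subset of $F$ has only finitely many minimal elements with respect to divisibility. Equivalently, every infinite sequence in $F$ has an infinite subsequence in which each term divides the next. By \emph{R\'edei's Theorem} (\cite{Re65}), every congruence on $F$ is finitely generated. Equivalently, ascending chains of congruences on $F$ become stationary.

\smallskip
\noindent{\bf Structure of sets of lengths.} Let $d\in\N$ and $M\in\N_0$. A set $L\subset\Z$ is an \emph{AAMP with difference $d$ and bound $M$} if
\[
L=y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z ,
\]
where $y\in\Z$, $\{0,d\}\subset\mathcal D\subset[0,d]$, $L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$ is finite and nonempty, $L'\subset[-M,-1]$, and $L''\subset\max L^*+[1,M]$. A BF-monoid satisfies the \emph{Structure Theorem for Sets of Lengths} if, for some $M\in\N$, each of its sets of lengths is an AAMP with difference at most $M$ and bound $M$.

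It is convenient to work with a variant of this notion. For a nonempty, possibly infinite set $L\subset\Z$ we put
\[
\md_M(L)=[\inf L+M,\ \sup L-M].
\]
We call $L$ \emph{$(d,M)$-regular} if $(L+d\Z)\cap\md_M(L)\subset L$, and \emph{$M$-regular} if it is $(d,M)$-regular for some $d\in[1,M]$. Both properties are preserved by translations and by enlarging $M$. They hold trivially if $\md_M(L)=\emptyset$.

\begin{lemma}\label{2.1}
A finite $(d,M)$-regular set $L$ is an {\rm AAMP} with difference $d$ and bound $2M+d$.
\end{lemma}

\begin{proof}
The set $P=L+d\Z$ meets every interval of $d$ integers, and $P\cap\md_M(L)=L\cap\md_M(L)$. If this intersection is empty, then $\max L-\min L<2M+d$, and we take $y=\min L$ and $L^*=\{0\}$. Otherwise we write it as $y+L^*$ with $\min L^*=0$. Its ends are within $M+d$ of the ends of $L$. In both cases we take $\mathcal D=(P-y)\cap[0,d]$.
\end{proof}

\noindent{\bf Ideal systems.} Let $R$ be a domain with quotient field $K$, integral closure $\overline R$, and set of height-one primes $\mathfrak X(R)$. An \emph{ideal system} $r$ on $R$ is a closure operation $X\mapsto X_r$ on the subsets of $R$ such that every $X_r$ is an ideal of $R$ and $(cX)_r=cX_r$ for all $c\in R$. Clearing denominators, we see that
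\begin{equation}\label{scalar}
(cX)_r=cX_r\quad\text{for all $c\in K^\times$ and $X\subset R$ with $cX\subset R$}.
\end{equation}
The sets $X_r$ are the \emph{$r$-ideals}, and all principal ideals are among them. The nonzero $r$-ideals form a semigroup $\mathcal I_r(R)$ under $I\cdot_rJ=(IJ)_r$. The main examples are the semigroup $\mathcal I(R)$ of all nonzero ideals and the semigroup $\mathcal I_v(R)$ of nonzero divisorial ideals.

The system $r$ is \emph{finitary} if every $X_r$ is the union of the sets $E_r$ with $E\subset X$ finite. This is automatic if $R$ is Noetherian. For finitary $r$ we use two standard facts (\cite[Chapters 4 and 11]{HK98}). For every prime ideal $\p$ there is an ideal system $r_\p$ on $R_\p$ with $(XR_\p)_{r_\p}=X_rR_\p$ for all $X\subset R$. Moreover, every $r$-ideal $I$ is the intersection of the ideals $IR_\p$, where $\p$ runs through the set $r$-$\max(R)$ of maximal $r$-ideals.

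A domain has the \emph{$n$-generator property} if each of its ideals is generated by $n$ elements. Such a domain has dimension at most one (\cite{Co50}). Conversely, a one-dimensional local Noetherian domain of multiplicity $n$ has the $n$-generator property (\cite[Chapter 3]{Sa78}).

\section{Finitely generated monoids and sumsets}\label{3}

We start with a criterion for regularity. It is a variant of the method of pattern ideals (\cite[Sections 4.2 and 4.3]{GHK}), formulated without reference to a monoid. It is essential that $D$ does not depend on the pattern $A$.

\begin{lemma}\label{3.1}
Let $\mathcal L$ be a family of nonempty subsets of $\Z$ and $D\in\N$. Suppose that for every finite nonempty $A\subset\Z$ there is an $N(A)\in\N_0$ with the following property{\rm:}
\begin{itemize}
\item[$(*)$] If $L\in\mathcal L$ contains a translate of $A$, then every interval of $D$ integers inside $\md_{N(A)}(L)$ contains some $y$ with $y+A\subset L$.
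\end{itemize}
Then there is an $M\in\N$ such that every $L\in\mathcal L$ is $M$-regular.
\end{lemma}

\begin{proof}
Choose $N_1$ with $N_1\ge N(A)$ for all nonempty $A\subset[0,2D-1]$, and put $C=N_1+2D$. Choose $N_2\ge N_1+D+C$ with $N_2\ge N(A)$ for all nonempty $A\subset[-C,C]$, and put $M=N_2+D$. Let $L\in\mathcal L$. We may assume that $\md_M(L)\ne\emptyset$, so that $\md_{N_2}(L)$ has more than $2D$ elements. We set $J=\md_{N_1+D}(L)$.

Let $A\subset[0,2D-1]$ have maximal cardinality among the sets of which $L$ contains a translate, and let $Y=\{y\in\Z\mid y+A\subset L\}$. By maximality,
\begin{equation}\label{window}
L\cap[y,y+2D-1]=y+A\quad\text{for all }y\in Y.
\end{equation}
By $(*)$, $Y$ contains two elements $y$ and $y+d$ with $d\in[1,D]$. Applying \eqref{window} to both, we find for $i\in[0,D-1]$ that $i\in A$ if and only if $i+d\in A$. Every $k\in J$ has the form $y'+i$ with $y'\in Y$ and $i\in[0,D-1]$, again by $(*)$. Thus $k\in L$ if and only if $k+d\in L$. Consequently, the set $P=(L\cap J)+d\Z$ satisfies $P\cap J=L\cap J$. It remains to prove that $L\subset P$.

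Let $\ell\in L$. There is an interval $B\subset J\cap[\ell-C,\ell+C]$ of $d$ integers. We apply $(*)$ to $A'=\big(\{\ell\}\cup(L\cap B)\big)-\ell\subset[-C,C]$ and obtain some $y\in\md_{N_2}(L)$ with $y+A'\subset L$. Since $y+A'\subset J$, it follows that $y+A'\subset P$. Thus $g=y-\ell$ satisfies $g+\ell\in P$ and $g+(P\cap B)\subset P$. As $P=(P\cap B)+d\Z$, we get $g+P\subset P$, and hence $g+P=P$. Therefore $\ell\in P$.
\end{proof}

Let $F$ be a finitely generated free abelian monoid, $\sim$ a congruence on $F$, and $w\colon F\to(\Z,+)$ a homomorphism. For $z\in F$ we set
\[
L(z)=\{w(z')\mid z'\in F,\ z'\sim z\}.
\]
Since we cannot cancel, there is no well-defined quotient of the class of $z$ by a divisor $x$. The next lemma deals with all possible quotients at once. Dickson's Lemma and ascending chains are combined in a related way in the proof of \cite[Theorem 3.1]{GR19}.

\begin{lemma}\label{3.2}
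There is a $D\in\N$ such that, for all $x,z\in F$, all distances of the set $\{w(y)\mid y\in F,\ xy\sim z\}$ are at most $D$.
\end{lemma}

\begin{proof}
For $x\in F$, define a congruence $\sim_x$ on $F$ by letting $y\sim_xy'$ if $xy\sim xy'$. If $x$ divides $x'$, then $\sim_x$ is contained in $\sim_{x'}$. If there were infinitely many distinct congruences $\sim_x$, then Dickson's Lemma would yield a strictly ascending infinite chain of them, contradicting R\'edei's Theorem. So there are only finitely many. Choose a finite generating set for each, and choose $D\in\N$ such that $|w(u)-w(u')|\le D$ for all pairs $(u,u')$ in these sets.

If $xy\sim z$ and $xy'\sim z$, then $y\sim_xy'$. Hence $y$ and $y'$ are joined, within their $\sim_x$-class, by a chain whose steps change $w$ by at most $D$. Every member $y''$ of the chain satisfies $xy''\sim z$.
\end{proof}

\begin{theorem}\label{3.3}~
\begin{enumerate}
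\item Let $F$, $\sim$, and $w$ be as above. Then there is an $M\in\N$ such that $L(z)$ is $M$-regular for every $z\in F$.
\item Every monoid $H$ for which $H_\red$ is finitely generated satisfies the Structure Theorem for Sets of Lengths.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We verify $(*)$ with the constant $D$ of Lemma \ref{3.2}. Let $A\subset\Z$ be finite and nonempty, and let $\Phi$ be the set of all $z\in F$ such that $L(z)$ contains a translate of $A$. We may assume that $\Phi\neq\emptyset$. Let $X$ be the finite set of minimal elements of $\Phi$. For each $x\in X$ we fix $g_x\in\Z$ with $g_x+A\subset L(x)$. Let $U_x$ be the finite set of minimal elements of
\[
\Psi_x=\{z\in F\mid z\sim xy\text{ for some }y\in F\},
\]
and for $u\in U_x$ fix $y_{x,u}\in F$ with $u\sim xy_{x,u}$. We define
\[
N(A)=\max\big\{|w(u)-w(y_{x,u})-g_x|\ \big|\ x\in X,\ u\in U_x\big\}.
\]

Let $z\in\Phi$, let $x\in X$ divide $z$, and set $Y=\{g_x+w(y)\mid xy\sim z\}$. Then $Y+A\subset L(z)$, and the distances of $Y$ are at most $D$. If $z'\sim z$, then $z'\in\Psi_x$, say $z'=uz''$ with $u\in U_x$. It follows that $z\sim xy_{x,u}z''$. So $g_x+w(y_{x,u}z'')$ is an element of $Y$ which differs from $w(z')$ by at most $N(A)$. Therefore $\md_{N(A)}(L(z))\subset[\inf Y,\sup Y]$, and every interval of $D$ integers inside this set meets $Y$. Now Lemma \ref{3.1} applies.

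\smallskip
2. By \cite[Proposition 3.4]{FGKT}, $H$ is a BF-monoid, and $H_\red$ has only finitely many atoms. Let $F$ be free abelian on these atoms, let $\sim$ be the kernel of $F\to H_\red$, and let $w$ take the value $1$ on every atom. Then the sets $L(z)$ are the sets of lengths of $H$, and we apply 1.\ and Lemma \ref{2.1}.
\end{proof}

If $H$ is cancellative, finitely generated, and $\Delta(H)\ne\emptyset$, then the differences can be chosen in $\Delta(H)$ (\cite[Theorem 3.1]{GZ20}). Without cancellation, they cannot even be bounded in terms of $\Delta(H)$.

\begin{example}\label{3.4}
Let $d\ge3$, let $S\subset\N_0$ be the additive monoid generated by $2$ and $3$, and let $\mathfrak a=6(d-2)+S$. Let $H$ be the quotient of $S\times\N_0^2$ in which $(m,i,j)$ and $(m,i',j')$ are identified if $m\in\mathfrak a$ and $(i-i',j-j')\in\Z\,(2,-d-2)$. The homomorphism $(m,i,j)\mapsto m+(d+2)i+2j$ shows that $H$ is reduced and unit-cancellative. It is generated by four atoms, the classes of $(2,0,0)$, $(3,0,0)$, $(0,1,0)$, and $(0,0,1)$.

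The set of lengths of the class of $(m,i,j)$ is the sum of the interval $\mathsf L_S(m)$ and an arithmetical progression with difference $d$. If $m\notin\mathfrak a$, the progression is a singleton. If $m\in\mathfrak a$, the interval has at least $d-1$ elements. Hence $\Delta(H)\subset\{1,2\}$. However, the class of $(6(d-2),2k,0)$ has the set of lengths
\[
[2(d-2),3(d-2)]+\{2k+td\mid t\in[0,k]\},
\]
which is an interval with one residue class modulo $d$ removed. If this set is an AAMP with difference $d'$ and bound $M$, and if $k$ is large compared with $d'$ and $M$, then $d$ divides $d'$.
\end{example}

For the passage from local to global domains we need an addition theorem in which the number of summands is not restricted (compare \cite[Theorem 4.2.16]{GHK}).

\begin{corollary}\label{3.5}
For every $M\in\N$ there is an $M'\in\N$ such that every sum of finitely many finite $M$-regular sets is $M'$-regular.
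\end{corollary}

\begin{proof}
Put $g=M!$ and $C=2(g+M)$. Let $L$ be finite and $(d,M)$-regular with $d\le M$ and $\max L-\min L\ge C$. For every $\ell\in L$, one of $\ell+g$ and $\ell-g$ lies in $\md_M(L)$, and hence in $L$. Thus $L=L_1+\{0,g\}$ with $L_1=L\cap(L-g)$. If $k\in(L_1+d\Z)\cap\md_M(L_1)$, then $k$ and $k+g$ lie in $(L+d\Z)\cap\md_M(L)$, whence $k\in L_1$. So $L_1$ is $(d,M)$-regular too. By induction, every finite $M$-regular set is a translate of a sum of nonempty subsets of $[0,C]$.

Let $F$ be free abelian on the pairs $(A,a)$ with $a\in A\subset[0,C]$. Let $\sim$ be the congruence generated by $(A,a)\sim(A,a')$ for all $a,a'\in A$, and put $w(A,a)=a$. For $z=\prod_i(A_i,a_i)$ we have $L(z)=\sum_iA_i$, and the assertion follows from Theorem \ref{3.3}.1.
\end{proof}

\section{One-dimensional local domains of bounded multiplicity}\label{4}

In this section we study factorizations of elements. We fix $n\in\N$ and put $e=2n^2$.

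\smallskip
\begin{center}{\it In this section, $(R,\m)$ is a one-dimensional local domain\\ with the $n$-generator property and with quotient field $K$.}\end{center}
\smallskip

Every finitely generated $R$-submodule of $K$ is isomorphic to an ideal and so is generated by $n$ elements. If $B\subset K$ is a finite $R$-algebra and $0\neq x\in R$, then
\begin{equation}\label{colength}
\len_R(B/xB)=\len_R(R/xR),
\end{equation}
because $B/R\cong xB/xR$ has finite length.

\begin{lemma}\label{4.1}~
\begin{enumerate}
\item $\overline R$ is an intersection of at most $n$ discrete valuation domains of $K$ dominating $R$, and every element of $\overline R$ is a root of a monic polynomial of degree $n$ over $R$.
\item There is an atom $x$ of $R$ with $\len(R/xR)\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the Krull--Akizuki Theorem, $\overline R$ is a Dedekind domain. If it had $n+1$ maximal ideals, then so would some finite $R$-subalgebra $B$, which contradicts $\dim_{R/\m}B/\m B\le n$. For $y\in\overline R$, the $R/\m$-algebra $R[y]/\m R[y]$ has dimension at most $n$ and is therefore spanned by $1,y,\ldots,y^{n-1}$. By Nakayama's Lemma, these powers span $R[y]$.

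\smallskip
2. Let $v_1,\ldots,v_t$, with $t\le n$, be the valuations from 1., and put $\mu_i=\min v_i(\m)$. We construct $x_j\in\m$ with $v_i(x_j)\le(2j-1)\mu_i$ for all $i\le j$. Take $x_1$ with $v_1(x_1)=\mu_1$. Given $x_{j-1}$, choose $u\in\m$ with $v_j(u)=\mu_j$ and $l\in\{2j-2,2j-1\}$ with $l\mu_j\ne v_j(x_{j-1})$. Then $x_j=x_{j-1}+u^l$ satisfies $v_i(x_j)=v_i(x_{j-1})$ for $i<j$ and $v_j(x_j)\le l\mu_j$.

Now $\m^{2n}\subset x_t\overline R$. Thus $B=R[x_t^{-1}\m^{2n}]$ is finite over $R$, and $\m^{2n}B\subset x_tB$. By \eqref{colength},
\[
\len(R/x_tR)\le\sum_{j=0}^{2n-1}\len(\m^jB/\m^{j+1}B)\le2n^2.
\]
Any atom $x$ dividing $x_t$ has the required property.
\end{proof}

An atom $x$ as in Lemma \ref{4.1}.2 will be called \emph{admissible}. It satisfies $\m^e\subset xR$, whence $\max\mathsf L(a)<e$ for all $a\in R\setminus xR$. For $a\in K^\times$ we define
\[
\nu(a)=\min\{k\in\Z\mid x^k\in aR\},\quad\text{and we put}\quad\delta=\sup\{\nu(a)\mid a\in R\setminus xR\}\in\N_0\cup\{\infty\}.
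\]
If $a\in R\setminus xR$, then $x^{\nu(a)}$ is the product of two elements of $R\setminus xR$. Products of this kind were used by Geroldinger and Roitman in their proof that strongly primary domains are locally tame (\cite[Section 3]{GR20}). The point of the next lemma is an estimate that depends only on $n$.

\begin{lemma}\label{4.2}
Let $x$ be an admissible atom.
\begin{enumerate}
\item We have $\min\mathsf L(x^j)\le4e$ for all $j\in[0,\delta]$.
\item If $\delta<\infty$, then $\overline R$ is a discrete valuation domain, $\len(\overline R/R)\le e\delta$, and $R$ contains all elements whose normalized valuation is at least $e\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The claim is clear if $j\le2e$. So let $2e<j\le\nu(a)$ with $a\in\m\setminus xR$. For $s\in\Z$ we put $a_s=a+x^s$. Then $a_s\in x^sR^\times$ for $s\le0$, $a_s\in R\setminus xR$ for $s\ge1$, and $a_s\in aR^\times$ for $s>\nu(a)$. We call $s$ \emph{good} if $x^s/a_s\in\overline R$. If $s$ is not good, then $v(a)=sv(x)$ for one of the valuations $v$ of Lemma \ref{4.1}.1. Hence at most $n$ integers are not good.

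\begin{enumerate}
\item[{\bf A.}] For every good $s$ there is a good $s'<s$ with $\nu(a_s)\le\nu(a_{s'})+2e$.
\end{enumerate}

{\it Proof of} {\bf A.} Choose distinct good integers $s_1,\ldots,s_n\in[s-2n,s-1]$. Put $s_0=s$, $\tau_i=x^{s_i-s}$, and $b=a/x^s$, so that $b+\tau_i=a_{s_i}/x^s$. The element $1/(b+1)=x^s/a_s$ is a root of a monic polynomial $f\in R[X]$ of degree $n$. Then $g=(X+1)^nf\big(1/(X+1)\big)\in R[X]$ has degree at most $n$, $g(b)=0$, and $g(-1)=1$. We expand $g/\prod_{i=0}^n(X+\tau_i)$ in partial fractions and substitute $b$. This gives
\[
0=\sum_{i=0}^n\frac{\gamma_i}{b+\tau_i},\qquad\text{where}\quad\gamma_i=g(-\tau_i)\prod_{l\ne i}(\tau_l-\tau_i)^{-1}.
\]
Each $(\tau_l-\tau_i)^{-1}$ is a unit of $R$ times $x^k$ for some $k\in[1,2n]$. Therefore $\gamma_0$ divides $x^{2n^2}$ in $R$, and $\gamma_i\in x^{-2n^2}R$ for all $i$. It follows that $x^{2e}/a_s\in\sum_{i=1}^nR\,a_{s_i}^{-1}$, whence $\nu(a_s)\le2e+\max_{i\ge1}\nu(a_{s_i})$. \qed({\bf A})

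\smallskip
There is a smallest good $s$ with $\nu(a_s)\ge j$. By {\bf A}, there is an $s'$ such that $j'=\nu(a_{s'})$ lies in $[j-2e,j-1]$. Since $j'>0$, we have $s'\ge1$ and thus $a_{s'}\in R\setminus xR$. So $x^j$ is the product of $x^{j-j'}$ and two elements of $R\setminus xR$, which gives $\min\mathsf L(x^j)\le4e$.

\smallskip
2. Let $V$ be one of the valuation domains of Lemma \ref{4.1}.1, with normalized valuation $v$. Every $c\in K\setminus R$ has the form $x^ka$ with $k<0$ and $a\in R\setminus xR$. Since $a$ divides $x^\delta$, we get $v(c)<\delta v(x)$. Hence $x^\delta V\subset R$. So $V$ is finite over $R$, $V=\overline R$, and $\len(V/R)\le\len(x^{-\delta}R/R)\le e\delta$. Finally, $v(x)\le\len_R(V/xV)\le e$ by \eqref{colength}.
\end{proof}

To treat the case where $\delta$ is large, we pass to a complete ring with zero-divisors (completions were used for the arithmetic of analytically ramified domains by Hassler \cite{Ha02}). In any local ring, we call a non-unit \emph{irreducible} if it is not a product of two non-units.

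\begin{lemma}\label{4.3}
Let $B$ be a local ring, $x\in B$ a non-unit, and $k,l\in\N$. Then $x^k$ is a product of $l$ irreducible elements of $B$ if and only if its image is a product of $l$ irreducible elements of $B/x^{k+1}B$.
\end{lemma}

\begin{proof}
If $u$ divides $x^k$ and $u\equiv ab\bmod x^{k+1}$, then $ab\in u(1+xB)\subset uB^\times$. So irreducible divisors of $x^k$ stay irreducible in the quotient. Conversely, lifts of irreducible elements are irreducible, and every element congruent to $x^k$ lies in $x^kB^\times$.
\end{proof}

\begin{proposition}\label{4.4}
Let $(S,\n)$ be a one-dimensional complete local Noetherian ring which is not a domain, and let $x\in\n$ be regular. Then $\mathsf L(x^k)$ contains two consecutive integers for some $k\in\N$.
\end{proposition}

\begin{proof}
The regular elements of $S$ are the divisors of powers of $x$. They form a BF-monoid whose quotient group is the unit group of the Artinian ring $Q=S[x^{-1}]$. The differences $l-l'$, where $l$ and $l'$ are lengths of one and the same regular element, form a subgroup $d\Z$ of $\Z$. It suffices to show that $d\Z=\Z$. Assigning to a regular element any of its lengths, we obtain a homomorphism
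\[
\varphi\colon Q^\times\to\Z/d\Z\quad\text{with}\quad\varphi(u)=1+d\Z\ \text{ for every regular irreducible }u\in S.
\]
We have to prove that $\varphi=0$. Write $Q=\varepsilon_1Q\times\ldots\times\varepsilon_tQ$ with idempotents $\varepsilon_i$ and local rings $Q_i=\varepsilon_iQ$. By symmetry, it suffices to show that the restriction $\varphi_1$ of $\varphi$ to the factor $Q_1^\times$ vanishes.

Let $\p$ be the prime ideal of all $a\in S$ for which $\varepsilon_1a$ is nilpotent. Then $x\notin\p$, and $\p\ne0$ because $S$ is not a domain. Let $k\in\N$ be maximal with $\p\subset\n^k$, and choose $z\in\p\setminus\n^{k+1}$.

\begin{enumerate}
\item[{\bf A.}] There is an $N\in\N$ such that all elements of $z+\n^N$ are irreducible.
\end{enumerate}

{\it Proof of} {\bf A.} The integral closure of the complete one-dimensional local domain $S/\p$ is a discrete valuation domain which is finite over $S/\p$. Let $v\colon S\to\N_0\cup\{\infty\}$ be induced by its valuation. Then there is an $h\in\N$ such that $v(a)\ge h$ implies $a\in\n^k+\p=\n^k$. Put $N=\max\{2h,k+1\}$. If $ab\in z+\n^N$ with $a,b\in\n$, then $v(a)+v(b)\ge2h$. Hence $a$ or $b$ lies in $\n^k$, and so $z\in\n^{k+1}$, a contradiction. \qed({\bf A})

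\smallskip
For every $q\in Q$ we have $x^jq\in\n^N$ for all large $j$. Adding $x^j\varepsilon_i$ to $z$ where necessary, we may assume that $\varepsilon_iz\in Q_i^\times$ for all $i\ge2$. This affects neither {\bf A} nor the nilpotent element $\zeta=\varepsilon_1z$. From now on, inverses and the symbol $1$ refer to $Q_1$. If $y\in Q_1^\times$ and $y^{-1}\in\n^N$, then $z+y^{-1}$ is regular and irreducible, and its components in $Q_2,\ldots,Q_t$ do not depend on $y$. Hence $\varphi_1(\zeta+y^{-1})$ is a constant $c$, that is,
\begin{equation}\label{phi}
\varphi_1(1+\zeta y)=\varphi_1(y)+c\quad\text{for all }y\in Q_1^\times\text{ with }y^{-1}\in\n^N.
\end{equation}

Let $m\in\N$ with $\zeta^m=0$. For $T\subset[1,m]$ put $X_T=\sum_{i\in T}X_i$. The integer polynomial
\[
\prod_{|T|\text{ even}}(1+X_T)-\prod_{|T|\text{ odd}}(1+X_T)
\]
vanishes when any one $X_i$ is set to zero, so it is divisible by $X_1\cdots X_m$. Let $u\in Q_1^\times$, and choose $j$ with $x^j\varepsilon_1\in\n^N$ and $x^ju^{-1}\in\n^N$. For $T\ne\emptyset$, the element $y_T=\varepsilon_1\sum_{i\in T}x^{-j-i}$ equals $\varepsilon_1x^{-j-\max T}$ up to a unit of $S$. Thus \eqref{phi} applies both to $y_T$ and to $uy_T$. The substitution $X_i=\zeta ux^{-j-i}$ annihilates the above polynomial, and we obtain
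\[
0=\sum_{T\ne\emptyset}(-1)^{|T|}\varphi_1(1+\zeta uy_T)=-\varphi_1(u)+\sum_{T\ne\emptyset}(-1)^{|T|}\big(\varphi_1(y_T)+c\big).
\]
The same computation with $1$ in place of $u$ shows that the last sum is zero. Therefore $\varphi_1(u)=0$.
\end{proof}

We can now prove the main result of this section. The limit ring in its proof is a cataproduct in the sense of Schoutens \cite{Sch10}.

\begin{proposition}\label{4.5}
There is an $\alpha\in\N$, depending only on $n$, such that for every $R$ and every admissible atom $x$ of $R$ at least one of the following conditions holds{\rm:}
\begin{itemize}
\item[(a)] $\mathsf L(x^\alpha)$ contains two consecutive integers.
\item[(b)] $\overline R$ is a discrete valuation domain, $\len(\overline R/R)\le\alpha$, and $R$ contains all elements whose normalized valuation is at least $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume the contrary, and for each $i\in\N$ let $(R_i,x_i)$ violate both conditions for $\alpha=ei$. Then none of the sets $\mathsf L(x_i^k)$ with $k\le i$ contains two consecutive integers. By Lemma \ref{4.2}.2 there are $a_i,b_i\in R_i\setminus x_iR_i$ with $a_ib_i\in x_i^iR_i$.

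Let $B$ be the ultraproduct of the $R_i$ with respect to a non-principal ultrafilter on $\N$, and let $x,a,b\in B$ be the classes of $(x_i)$, $(a_i)$, $(b_i)$. By \L o\'s's Theorem, $B$ is a local domain, $x$ is a nonzero non-unit, and $\len(B/xB)\le e$. Furthermore, $a,b\notin xB$, whereas $ab\in x^kB$ for every $k\in\N$.

Let $S=\varprojlim B/x^kB$. Since $B/xB$ is Noetherian, $S$ is Noetherian and $x$-adically complete, and $S/x^kS=B/x^kB$ for all $k$ (\cite[Tags 05GG and 05GH]{St}). The image of $x$ in $S$ is regular, because $xc\in x^{k+1}B$ implies $c\in x^kB$. As $S/xS$ is local Artinian, $S$ is a one-dimensional complete local ring. The images of $a$ and $b$ are nonzero and have product zero, so $S$ is not a domain.

By Proposition \ref{4.4} there are $k,l\in\N$ such that $x^k$ is a product of $l$ and also of $l+1$ irreducible elements of $S$. By Lemma \ref{4.3}, applied to $S$ and to $B$, the same is true in $B$. This is a first-order statement about $(B,x)$. Hence $\{l,l+1\}\subset\mathsf L(x_i^k)$ for infinitely many $i$, a contradiction.
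\end{proof}

\section{Monoids of $r$-ideals}\label{5}

We begin with local domains. Up to and including Proposition \ref{5.4}, we keep the assumptions of Section \ref{4}, we fix an admissible atom $x$ and an ideal system $r$ on $R$, and we put $H=\mathcal I_r(R)$. The constant $\alpha$ is the one of Proposition \ref{4.5}. By \eqref{scalar}, if $I\in H$, $c\in K^\times$, and $cI\subset R$, then $cI\in H$.

\begin{lemma}\label{5.1}~
\begin{enumerate}
\item $H$ is a reduced {\rm BF}-monoid, and $\max\mathsf L(I)<ek$ whenever $I\in H$ and $I\not\subset x^kR$.
\item Divisors of principal ideals in $H$ are principal. Thus $\mathsf L_H(aR)=\mathsf L(a)$ for all nonzero $a\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An $r$-product of $ek$ proper ideals lies in $(\m^{ek})_r\subset x^kR$, and $\bigcap_kx^kR=0$. So the number of proper factors in a decomposition of $I$ is bounded as stated, which gives all claims.

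2. Since $\m$ is an associated prime of $R/xR$, there is a $b\in R$ with $\m=\{c\in R\mid bc\in xR\}$. Then $b\m_r=(b\m)_r\subset xR$, whence $\m_r=\m$. If $(IJ)_r=aR$, then $(a^{-1}IJ)_r=R$, so that $a^{-1}IJ\not\subset\m$. Hence $IJ=aR$, and $I$ is invertible and therefore principal.
\end{proof}

\begin{lemma}\label{5.2}
Let $I\in H$.
\begin{enumerate}
\item If $I\subset xR$ and $\ell\in\mathsf L(I)$, then there is an $\ell'\in\mathsf L(x^{-1}I)$ with $|\ell-\ell'|\le5e^2$.
\item All distances of $\mathsf L(I)$ are at most $5e^2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $I=I_1\cdot_r\ldots\cdot_rI_\ell$ with atoms $I_i$. Put $t=\min\{\ell,e\}$ and $J=I_1\cdot_r\ldots\cdot_rI_t$. Then $J\subset xR$ and $\ell-t+\mathsf L(x^{-1}J)\subset\mathsf L(x^{-1}I)$. So it suffices to prove that $\min\mathsf L(x^{-1}J)\le5e^2$.

If $I_i\subset xR$ for some $i\le t$, then $I_i=xR$ and $t-1\in\mathsf L(x^{-1}J)$. Otherwise, choose $a_i\in I_i\setminus xR$ for $i\in[1,t]$, and write $J=x^kJ'$ with $k\in\N$, $J'\in H$, and $J'\not\subset xR$. As $x^k$ divides $a_1\cdots a_t$, we have $k\le\nu(a_1)+\ldots+\nu(a_t)$. Thus $k-1$ is a sum of $t$ elements of $[0,\delta]$. Lemma \ref{4.2}.1 yields $\min\mathsf L(x^{k-1})\le4e^2$, and $\min\mathsf L(J')<e$ by Lemma \ref{5.1}.

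\smallskip
2. We use induction on the largest $k$ with $I\subset x^kR$. If $k=0$, then $\mathsf L(I)\subset[0,e]$. If $k\ge1$, then $\mathsf L(I)$ contains $1+\mathsf L(x^{-1}I)$, and by 1.\ each of its elements is within $5e^2+1$ of this subset.
\end{proof}

If Condition (b) of Proposition \ref{4.5} holds, we will write $\mathsf L(I)$ as a union of translates of the sets studied in the next lemma.

\begin{lemma}\label{5.3}
There is an $M_0\in\N$, depending only on $\alpha$, with the following property. Suppose that Condition {\rm(b)} holds, and let $v$ be the normalized valuation of $\overline R$. Let $O$ be a ring with $R\subset O\subset\overline R$, and let $E\subset K^\times$ be a set containing all atoms of $R$ with $v(E)\subset[1,2\alpha-1]$. For $c\in K^\times$ put
\[
L_E(c)=\{k\in\N_0\mid c\in u_1\cdots u_kO^\times\text{ for some }u_1,\ldots,u_k\in E\}.
\]
\begin{enumerate}
\item If $k\in L_E(c)$, $v(c')\ge\alpha$, and $|v(c)-v(c')|\le h$, then there is a $k'\in L_E(c')$ with $|k-k'|\le(2\alpha+1)(h+\alpha)$.
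\item There is a $d\in[1,4\alpha]$ such that every nonempty set $L_E(c)$ is $(d,M_0)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_E(c)\subset[0,v(c)]$ and $L_E(c)+L_E(c')\subset L_E(cc')$. If $v(c)\ge\alpha$, then $c$ is a non-unit of $R$, whence $L_E(c)\ne\emptyset$.

\smallskip
1. Let $c\in u_1\cdots u_kO^\times$, $j=\min\{k,h+\alpha\}$, and $b=c'(u_{j+1}\cdots u_k)^{-1}$. Then $\alpha\le v(b)\le h+2\alpha j$. For any $j'\in L_E(b)$, the number $k'=k-j+j'$ is as required.

\smallskip
2. Let $\Gamma\subset[-4\alpha,4\alpha]$ be the set of all differences $l-l'$, where $l,l'\in L_E(b)$ for some $b$ with $v(b)<4\alpha$.

\begin{enumerate}
\item[{\bf A.}] Any two elements of $L_E(c)$ are joined by a sequence in $L_E(c)$ whose steps lie in $\Gamma$.
\end{enumerate}

{\it Proof of} {\bf A.} We use induction on $v(c)$, the case $v(c)<4\alpha$ being clear. Fix $p\in K$ with $v(p)=\alpha$ and some $l\in L_E(p)$. Let $v(c)\ge4\alpha$ and $c\in u_1\cdots u_kO^\times$. For some $j$, the product $b=u_1\cdots u_j$ satisfies $2\alpha\le v(b)<4\alpha$. Choose $j'\in L_E(b/p)$. Then $j$ and $l+j'$ both lie in $L_E(b)$. Hence $k$ differs by an element of $\Gamma$ from $l+(k-j+j')$, which lies in the subset $l+L_E(c/p)$ of $L_E(c)$. The induction hypothesis applies to $c/p$. \qed({\bf A})

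\smallskip
If $\Gamma=\{0\}$, then all nonempty sets $L_E(c)$ are singletons, and we take $d=1$. Otherwise let $d=\gcd\Gamma$. By {\bf A}, every $L_E(c)$ lies in one residue class modulo $d$, and its distances are at most $4\alpha$. Since $\Gamma=-\Gamma$ and there are only finitely many possibilities for $\Gamma$, the number $d$ is a sum of at most $t$ elements of $\Gamma$, where $t$ depends only on $\alpha$. Multiplying the corresponding elements $b$, we obtain some $b_0$ with $v(b_0)\le4\alpha t$ such that $L_E(b_0)$ contains two elements with difference $d$. Put $b_1=b_0^{4\alpha}$ and $h=16\alpha^2t$. Then $v(b_1)\le h$, and $L_E(b_1)\supset l_1+\{0,d,\ldots,4\alpha d\}$ for some $l_1\in[0,h]$.

We claim that $M_0=h+(2\alpha+1)(h+\alpha)$ suffices. If $v(c)<h+\alpha$, then $\md_{M_0}(L_E(c))=\emptyset$. Otherwise $L'=L_E(c/b_1)$ is nonempty. The subset $L'+L_E(b_1)$ of $L_E(c)$ contains all integers of its residue class modulo $d$ which lie in $[l_1+\min L',\,l_1+\max L']$. By 1., this interval contains $\md_{M_0}(L_E(c))$.
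\end{proof}

\begin{proposition}\label{5.4}
There is an $M_1\in\N$, depending only on $n$, such that $\mathsf L(I)$ is $M_1$-regular for every $I\in H$. If Condition {\rm(b)} of Proposition \ref{4.5} fails, then every $\mathsf L(I)$ is $(1,M_1)$-regular.
\end{proposition}

\begin{proof}
Let $I\in H$. We distinguish the two cases of Proposition \ref{4.5}.

\smallskip
\noindent CASE 1: \ Condition (a) holds.

Let $\{l,l+1\}\subset\mathsf L(x^\alpha)$, so that $l<e(\alpha+1)$. Put $D=5e^2+1$, $k=\alpha D$, and $M=kD+e(\alpha+1)D$. If $I\not\subset x^kR$, then $\max\mathsf L(I)<ek\le M$, and hence $\md_M(\mathsf L(I))=\emptyset$. Otherwise put $L'=\mathsf L(x^{-k}I)$. Since $[lD,lD+D]\subset\mathsf L(x^k)$, Lemma \ref{5.2}.2 shows that
\[
\mathsf L(I)\supset L'+[lD,lD+D]\supset[lD+\min L',\,lD+\max L'].
\]
Applying Lemma \ref{5.2}.1 $k$ times, we get $\min L'\le\min\mathsf L(I)+kD$ and $\max L'\ge\max\mathsf L(I)-kD$. Thus $\mathsf L(I)\supset\md_M(\mathsf L(I))$, and $\mathsf L(I)$ is $(1,M)$-regular.

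\smallskip
\noindent CASE 2: \ Condition (b) holds.

For $J\in H$ let $v(J)$ be the least valuation of an element of $J$. If $v(J)\ge2\alpha$ and $v(p)=\alpha$, then $J=pR\cdot_rp^{-1}J$ is a product of two proper ideals. So every atom $J$ of $H$ satisfies $v(J)\in[1,2\alpha-1]$. We set
\[
O=\{y\in K\mid yI\subset I\}\quad\text{and}\quad E=\{u\in K^\times\mid uO=JO\text{ for some atom $J$ of }H\}.
\]
Then $R\subset O\subset\overline R$, and $uO=JO$ implies $v(u)=v(J)$. By Lemma \ref{5.1}.2, $E$ contains the atoms of $R$. Thus Lemma \ref{5.3} applies. Let $\mathcal X$ be the set of all $(j,c)\in[0,\alpha]\times K^\times$ such that $c^{-1}I\in H$ and $j\in\mathsf L(c^{-1}I)$.

\begin{enumerate}
\item[{\bf A.}] $\mathsf L(I)=\bigcup_{(j,c)\in\mathcal X}\big(j+L_E(c)\big)$.
\end{enumerate}

{\it Proof of} {\bf A.} Let $(j,c)\in\mathcal X$ and $c\in u_1\cdots u_kO^\times$, where $u_iO=J_iO$ with atoms $J_i$. Since $I'=c^{-1}I$ is an $O$-module, we have $J_1\cdots J_kI'=u_1\cdots u_kI'=I$. Hence $j+k\in\mathsf L(I)$.

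Conversely, let $I=(J_1\cdots J_\ell)_r$ with atoms $J_i$. Choose $u_i\in J_i$ with $v(u_i)=v(J_i)$ and put $W_i=u_i^{-1}J_i$, so that $R\subset W_i\subset\overline R$. In the chain
\[
R\subset W_1\subset W_1W_2\subset\ldots\subset W_1\cdots W_\ell=W\subset\overline R,
\]
let $T$ be the set of indices $i$ for which multiplication by $W_i$ gives a strict inclusion. Then $|T|\le\len(\overline R/R)\le\alpha$. Induction along the chain shows that $W=\prod_{i\in T}W_i$. With $c=\prod_{i\notin T}u_i$ we therefore have $J_1\cdots J_\ell=c\prod_{i\in T}J_i$, and so $(|T|,c)\in\mathcal X$. Now let $i\notin T$. Then $W_iW=W$, whence every $y\in W_i$ maps $J_1\cdots J_\ell$ into itself. By \eqref{scalar} it follows that $R\subset W_i\subset O$. Thus $J_iO=u_iO$ and $u_i\in E$. Consequently, $\ell-|T|\in L_E(c)$. \qed({\bf A})

\smallskip
If $(j,c)\in\mathcal X$, then $0\le v(c^{-1}I)\le2\alpha^2$, that is, $v(c)\in[v(I)-2\alpha^2,v(I)]$. Put $C=\alpha+(2\alpha+1)(2\alpha^2+\alpha)$. If $v(I)<2\alpha^2+\alpha$, then $\mathsf L(I)\subset[0,C]$ by {\bf A}. Otherwise $v(c)\ge\alpha$ for all $(j,c)\in\mathcal X$. By {\bf A} and Lemma \ref{5.3}.1, every element of $\mathsf L(I)$ is then within $C$ of each of the sets $j+L_E(c)$. Hence
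\[
\md_{M_0+C}(\mathsf L(I))\subset\md_{M_0}\big(j+L_E(c)\big)\quad\text{for all }(j,c)\in\mathcal X.
\]
All the sets $j+L_E(c)$ are $(d,M_0)$-regular with the same $d\le4\alpha$. So their union $\mathsf L(I)$ is $(d,M_0+C)$-regular. As $4\alpha\le C$, we may take $M_1=\max\{M,M_0+C\}$.
\end{proof}

We now drop the assumption that $R$ is local and state our main result on monoids of ideals.

\begin{theorem}\label{5.5}
For every $n\in\N$ there is an $M(n)\in\N$ with the following property. Let $R$ be a domain and $r$ a finitary ideal system on $R$ with $r$-$\max(R)=\mathfrak X(R)$. Suppose that every nonzero element of $R$ lies in only finitely many $\p\in\mathfrak X(R)$, and that $R_\p$ has the $n$-generator property for every $\p\in\mathfrak X(R)$. Then $\mathcal I_r(R)$ is a {\rm BF}-monoid, and each of its sets of lengths is an {\rm AAMP} with difference at most $M(n)$ and bound $M(n)$.
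\end{theorem}

\begin{proof}
We use the standard primary decomposition (compare \cite[Proposition 4.7 and Lemma 4.12]{GR19}). The homomorphism
\[
\mathcal I_r(R)\to\coprod_{\p\in\mathfrak X(R)}\mathcal I_{r_\p}(R_\p),\qquad I\mapsto(IR_\p)_{\p},
\]
is well defined, since $IR_\p=R_\p$ for almost all $\p$. It is injective, since $I=\bigcap_\p IR_\p$. To see that it is surjective, let $J\in\mathcal I_{r_\p}(R_\p)$ and $I=J\cap R$. Then $IR_\p=J$, and $I_r\subset I_rR_\p\cap R=J\cap R$ shows that $I$ is an $r$-ideal. Moreover, $I$ contains a power of $\p$, so that $IR_{\mathfrak q}=R_{\mathfrak q}$ for all other $\mathfrak q\in\mathfrak X(R)$.

Hence $\mathcal I_r(R)$ is a BF-monoid by Lemma \ref{5.1}, and $\mathsf L(I)=\sum_\p\mathsf L(IR_\p)$, where almost all summands are $\{0\}$. By Proposition \ref{5.4} every summand is $M_1$-regular. By Corollary \ref{3.5}, $\mathsf L(I)$ is $M'$-regular for some $M'$ depending only on $n$. In view of Lemma \ref{2.1}, we may take $M(n)=3M'$.
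\end{proof}

\begin{corollary}\label{5.6}
Let $R$ be a domain.
\begin{enumerate}
\item Suppose that $R$ has the $n$-generator property, as is the case for every order in a number field of degree $n$. Then all sets of lengths of $\mathcal I(R)$, of $\mathcal I_v(R)$, and of the monoid of invertible ideals are {\rm AAMP}s with difference at most $M(n)$ and bound $M(n)$.
\item Suppose that $R$ is one-dimensional Noetherian, and that $R$ is semilocal or has nonzero conductor $(R:\overline R)$. Then $\mathcal I(R)$ and $\mathcal I_v(R)$ satisfy the Structure Theorem for Sets of Lengths.
\item Suppose that $R$ is Noetherian of any dimension, that $R=\bigcap_{\p\in\mathfrak X(R)}R_\p$ $($for example, $R$ is Cohen--Macaulay$)$, and that $(R:\overline R)\ne0$. Then $\mathcal I_v(R)$ satisfies the Structure Theorem for Sets of Lengths.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $R$ is not a field. In all cases $R$ is Noetherian, so that every ideal system is finitary and every nonzero element lies in only finitely many height-one primes. Also $R=\bigcap_{\p\in\mathfrak X(R)}R_\p$, whence $v$-$\max(R)=\mathfrak X(R)$ (\cite[Theorem 24.5]{HK98}). In 1.\ and 2.\ we have $\max(R)=\mathfrak X(R)$ too.

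In 1., the $n$-generator property passes to localizations, and every divisor of an invertible ideal in $\mathcal I(R)$ is invertible. A nonzero ideal of an order of degree $n$ is generated by $n$ elements even as a group. In 2.\ and 3., all but finitely many of the rings $R_\p$ with $\p\in\mathfrak X(R)$ are discrete valuation domains, so their multiplicities are bounded. Thus all assertions follow from Theorem \ref{5.5}.
\end{proof}

\end{document}
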